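\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,float}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{notation}{Notation}
\allowdisplaybreaks

\title{Sharp Martingality Criteria for Coupled Volterra Volatility Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for the price to be a martingale in the two-factor Volterra framework of Guyon, Jeannin and Jourdain, whose strict local martingality theorem requires a smooth kernel. For fractional kernels with Hurst index $H<\frac12$, that theorem remains true when $(1-2H)\gamma<2$, where $\gamma$ is the exponent with which the first factor feeds the second. It fails when $(1-2H)\gamma\ge2$. For models driven by returns, we identify the exact class of kernels through a log-log integral, and our explosion result allows superlinear noise. We also show that the one-sided drift criterion for martingality fails for every $H>\frac12$.
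\end{abstract}

\maketitle

\noindent\textbf{Keywords:} strict local martingale; stochastic Volterra equations; path-dependent volatility; rough kernels; explosion.

\section{Introduction}

\subsection{Motivation}

A price defined as a stochastic exponential may be a strict local martingale, in which case risk-neutral expectation does not return the forward price. Whether this happens depends on the explosion of the volatility when the asset is taken as num\'eraire \cite{Sin,Jourdain,LM}. Beyond diffusions, the question was studied for the rough Bergomi model by Gassiat \cite{Gassiat}, and for signature models in \cite{AGS,SV}. Bondi and Pulido \cite{BP} give explosion tests for scalar Volterra equations with nonsingular kernels. Sepp and Rakhmonov \cite{SR} prove martingality for a scalar rough model with quadratic drift, with a converse for finite sums of exponentials.

Path-dependent volatility (PDV) models involve two coupled factors. In the model of Guyon and Lekeufack \cite{GL},
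\[
\sigma_t=\beta_0+\beta_1Y_{1,t}+\beta_2\sqrt{Y_{2,t}},\qquad \beta_1<0<\beta_2,
\]
where $Y_1$ averages past returns with a kernel $K_1$, and $Y_2$ averages past squared returns with a kernel $K_2$. The Markovian case is studied in \cite{NR}.

The closest work to ours is that of Guyon, Jeannin and Jourdain \cite{GJJ}, who treat these models in one framework. Their Theorem~1 gives sufficient conditions for martingality. Their Theorem~2 gives strict local martingality when $K_1$ is $C^1$, $K_1(0)>0$ and $K_1'$ has locally bounded variation. For the Guyon--Lekeufack model with smooth $K_1$, this yields a dichotomy according to the sign of the volatility; see also \cite{GJJ2}. They expect the conclusions for their listed models to persist for rough kernels, and leave the extension of the general criterion open. Their growth assumptions exclude the quadratic upside term used for calibration in \cite{GL,GG}.

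\subsection{Contributions}

We strengthen both theorems of \cite{GJJ} and find their limits.
\begin{itemize}
\item Theorem~\ref{T1} contains \cite[Theorem~1(B)]{GJJ}. It replaces their bound on the state by a weaker condition, which Corollary~\ref{iff} shows to be necessary. No uniqueness is assumed.
\item Theorem~\ref{T2} contains \cite[Theorem~2]{GJJ} and drops their monotonicity assumption. It covers kernels of order $u^{H-1/2}$ for every $H>0$, below a threshold on the coupling of the factors. For models driven by returns, it covers every kernel for which
\[
\LL(K_1):=\int_0^1\log^+\log^+\frac1{\int_0^uK_1(v)\,dv}\,du
\]
is finite, and the noise may be superlinear. Here $\log^+x=\log(x\vee1)$. The condition $\LL(K_1)<\infty$ is sharp.
\item Theorem~\ref{T3} shows that the coupling threshold is exact, endpoint included. The smoothness assumption in \cite[Theorem~2]{GJJ} therefore cannot simply be deleted. Neither can the resolvent assumption in \cite[Theorem~1(B.ii)]{GJJ}.
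\end{itemize}
The integral $\LL(K_1)$ is finite for all kernels in common use, rough or not. If $\int_0^uK_1=\exp(-\exp(u^{-a}))$ near zero, it is finite exactly when $a<1$. Conditions of this kind are known for deterministic Volterra equations with a power nonlinearity; see Mydlarczyk \cite{Myd}. Table~\ref{tab:results} lists the applications.

\begin{table}[H]
\centering\small
\caption{Results for the models of Example~\ref{ex}, for all kernels satisfying Assumption~1.1.}
\label{tab:results}
\begin{tabularx}{\linewidth}{XX}
\toprule
Model & Is $S$ a martingale on $[0,T]$?\\
\midrule
Guyon--Lekeufack; linear PDV & Iff $\sigma\ge0$ on $[0,T]$ a.s., or $\LL(K_1)=\infty$\\
Quadratic Volterra Heston, $\rho\ne0$ & Iff $\LL(K_1)=\infty$\\
Linear upside; polynomial PDV ($\sigma_0>0$) & Iff $\LL(K_1)=\infty$\\
Quadratic upside ($\sigma_0>0$) & Never, if $\LL(K_1)<\infty$\\
\bottomrule
\end{tabularx}
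\end{table}

\section{Framework and main results}

\subsection{The Volterra framework}

Let $W,W^\perp$ be independent $(\F_t)$-Brownian motions on a space satisfying the usual conditions. Let $\rho\in[-1,1]$ and $W^\rho=\rho W+\sqrt{1-\rho^2}\,W^\perp$. We consider any global continuous adapted solution of
\begin{equation}\label{PDV}
\begin{aligned}
dS_t&=S_t\,\sigma(t,X_t)\,dW^\rho_t,\qquad X_t=\beta(t)+F_1(Y_{1,t})+F_2(Y_{2,t}),\\
Y_{1,t}&=G_1(t)+\int_0^tK_1(t-u)\Gamma_1(u,X_u)\,dW_u,\\
Y_{2,t}&=G_2(t)+\int_0^tK_2(t-u)\Gamma_2(u,X_u)\,du.
\end{aligned}
\end{equation}
The price $S_0>0$ and the curves $G_i$ are deterministic, as in \cite{GJJ} after conditioning on the initial history. Kernels vanish on $(-\infty,0]$. We write $(K*g)(t)=\int_0^tK(t-u)g(u)\,du$ and $I_i(t)=\int_0^tK_i(u)\,du$. The first assumption is in force throughout.

\begin{assumption}\label{A1}\leavevmode
\begin{enumerate}
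\item[1.1] The kernels are nonnegative and $I_i(t)>0$ for $t>0$. There is $\delta_0\in(0,1]$ such that, for all $T>0$ and $h\in[0,1]$,
\[
\|K_1(\cdot+h)-K_1\|_{L^2(-\infty,T)}+\|K_2(\cdot+h)-K_2\|_{L^1(-\infty,T)}\le C_Th^{\delta_0}.
\]
\item[1.2] The functions $G_i,F_i,\Gamma_i,\sigma,\beta$ are continuous, and $|F_2(w)|\le C(1+|w|^{f_2})$ for some $f_2>0$. For each direction $s\in\{-1,1\}$ there are $\varepsilon_s\in\{-1,1\}$ and $f_{1,s},c,C>0$ such that $cy^{f_{1,s}}\le\varepsilon_sF_1(sy)\le Cy^{f_{1,s}}$ for large $y$. We set $f_1=f_{1,1}\vee f_{1,-1}$.
\end{enumerate}
\end{assumption}

\begin{assumption}[Growth]\label{A2}
For $i=1,2$ there is $\gamma_i\ge0$ with $\gamma_if_i\le1$ such that $|\Gamma_i(t,x)|\le C_T(1+|x|^{\gamma_i})$ on every $[0,T]\times\R$.
\end{assumption}

Together, these two assumptions form \cite[Assumption~1]{GJJ}.

\begin{notation}
The Girsanov drift in direction $s$ is $\ell_s=s\rho\Gamma_1\sigma$. We also set
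\[
\underline F_s(y)=\inf_{z\ge y}\varepsilon_sF_1(sz),\qquad
\Psi^s_t=\varepsilon_s\beta(t)+\underline F_s(sY_{1,t})+\varepsilon_sF_2(Y_{2,t}).
\]
\end{notation}
The function $\underline F_s$ is continuous and nondecreasing. The process $\Psi^s$ is the lowest value of $\varepsilon_sX$ met when $sY_1$ increases with $Y_2$ frozen. Thus $\Psi^s\le\varepsilon_sX$, with equality if $z\mapsto\varepsilon_sF_1(sz)$ is nondecreasing on $[sY_1,\infty)$.

\subsection{Martingality}

\begin{assumption}[Resolvent; Assumption~4.1 of \cite{GJJ}]\label{A3}
There is a measure $\mathcal R=a_{\rm res}\delta_{\{0\}}+l(t)\,dt$ with $K_1*\mathcal R=1$ a.e., where $a_{\rm res}\ge0$ and $l$ is nonnegative, nonincreasing and locally integrable.
\end{assumption}

This holds for $K_H(u):=u^{H-1/2}$ when $0<H\le\frac12$.

\begin{theorem}\label{T1}
Let Assumption~\ref{A2} hold and let $T>0$. Suppose that each $s\in\{-1,1\}$ satisfies at least one of the following conditions, for some deterministic constants.
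\begin{enumerate}
\item[(M1)] Almost surely, $\Psi^s_t\le x^*$ for all $t\le T$.
\item[(M2)] Assumption~\ref{A3} holds, and $\ell_s(t,x)\le C(1+|x|^{1/f_{1,s}})$ for $t\le T$ and $\varepsilon_sx\ge R$.
\item[(M3)] Almost surely, $\ell_s(t,X_t)\le C(1+|X_t|^{1/f_{1,s}})$ for all $t\le T$.
\item[(M4)] $\LL(K_1)=\infty$, and $\ell_s(t,x)\le C(1+|x|^{\bar p})$ on $[0,T]\times\R$.
\end{enumerate}
Then $S$ is a martingale on $[0,T]$.
\end{theorem}

The hypothesis of \cite[Theorem~1(B.i)]{GJJ} implies (M1) in one direction and (M3) in the other. Their part (B.ii) is (M2) in both directions.

\subsection{Strict local martingality}

The next two assumptions refer to one direction $s$.

\begin{assumption}[Explosive direction]\label{A4}
There is $x^*\in\R$ such that $\Gamma_1(t,x)\ne0$ whenever $\varepsilon_sx>x^*$. There is $\chi>1/f_{1,s}$ such that, for every $T>0$ and some $c_T,R_T>0$,
\[
t\le T,\quad\varepsilon_sx\ge R_T\quad\Longrightarrow\quad\ell_s(t,x)\ge c_T(\varepsilon_sx)^\chi.
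\]
\end{assumption}

\begin{assumption}\label{A5}
At least one of the following holds.
\begin{enumerate}
\item[5.1] \textbf{Kernel of power order.} Assumption~\ref{A2} holds, and $cK_H\le K_1\le CK_H$ near zero for some $H,c,C>0$. If $H<\frac12$, then $K_2$ is bounded near zero by a nonincreasing integrable function, and
\begin{equation}\label{threshold}
(1-2H)\,\gamma_2f_{1,s}<2.
\end{equation}
\item[5.2] \textbf{Return-driven coefficients.} We have $\LL(K_1)<\infty$. There is $\nu\ge1$ with $\nu>f_2/f_{1,s}$ such that, on every $[0,T]\times\R$,
\begin{equation}\label{driven}
|\Gamma_2|^\nu\le C_T(1+\Gamma_1^2),\qquad\Gamma_1^2\le C_T(1+\ell_s).
\end{equation}
\end{enumerate}
\end{assumption}

Assumption~5.2 does not include Assumption~\ref{A2}. The second bound in \eqref{driven} is automatic when $\Gamma_1=\sigma$ and $s\rho>0$.

\begin{theorem}\label{T2}
Suppose that Assumptions~\ref{A4} and~\ref{A5} hold. For every bounded stopping time $\theta$ and every $T>0$,
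\begin{equation}\label{loss}
\E[S_{\theta+T}\mid\F_\theta]<S_\theta\qquad\text{a.s.\ on }\{\Psi^s_\theta>x^*\}.
\end{equation}
In particular, $\E[S_T]<S_0$ whenever $\PP(\sup_{t\le T}\Psi^s_t>x^*)>0$.
\end{theorem}

The hypotheses of \cite[Theorem~2]{GJJ} imply Assumption~\ref{A4}, and Assumption~5.1 with $H=\frac12$. Their explosive region is contained in $\{\Psi^s>x^*\}$. Hence \eqref{loss} gives part (i) of their theorem, and part (ii) follows as in \cite[Section~5.3]{GJJ}.

\begin{corollary}[Exact criteria]\label{iff}
Let Assumption~\ref{A2} hold and let $T>0$.
\begin{enumerate}
\item[(i)] Suppose that each direction satisfies either \textup{(M2)}, or Assumptions~\ref{A4} and~\ref{A5} with a level $x^*_s$. Then $S$ is a martingale on $[0,T]$ if and only if $\sup_{t\le T}\Psi^s_t\le x^*_s$ a.s.\ for every direction of the second type.
\item[(ii)] Suppose that a direction $s$ satisfies Assumption~\ref{A4} and \eqref{driven}, with $\nu$ as in Assumption~5.2. Suppose that $\sigma$ has polynomial growth in $x$, locally uniformly in time. Then $S$ is a martingale on $[0,T]$ if and only if
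\[
\sup_{t\le T}\Psi^s_t\le x^*\ \text{ a.s.}\qquad\text{or}\qquad\LL(K_1)=\infty.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorems~\ref{T1} and~\ref{T2}. In (ii), \eqref{driven} gives $\ell_{-s}=-\ell_s\le1$, so the direction $-s$ satisfies (M3).
\end{proof}

\begin{example}\label{ex}
In the following PDV models, $\rho=1$, $\beta$ is constant, $\Gamma_1=\sigma$, $\beta_1<0$ and $\beta_2,\beta_{1,2}>0$. See \cite{GJJ} for their origins.
\begin{center}\small
\begin{tabular}{lccccc}
\toprule
Model&$\sigma$&$F_1(y)$&$\Gamma_2$&$F_2(w)$&$(\chi,\nu)$\\
\midrule
Guyon--Lekeufack&$x$&$\beta_1y$&$x^2$&$\beta_2\sqrt{w^+}$&$(2,1)$\\
Linear PDV&$x$&$\beta_1y$&$x$&$\beta_2w$&$(2,2)$\\
Linear upside&$x$&$(\beta_1y)\vee(c+\beta_{1,2}y)$&$x^2$&$\beta_2\sqrt{w^+}$&$(2,1)$\\
Quadratic upside&$x$&$\beta_1y+\beta_{1,2}(y^+)^2$&$x^2$&$\beta_2\sqrt{w^+}$&$(2,1)$\\
Polynomial PDV&$\sqrt{x^+}$&$\beta_1y+\beta_{1,2}y^2$&$x^+$&$\beta_2w$&$(1,1)$\\
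\bottomrule
\end{tabular}
\end{center}
All satisfy Assumption~\ref{A4} and \eqref{driven} with $s=1$ and $x^*=0$. All but the quadratic upside model satisfy Assumption~\ref{A2}. In the first two models, $\Psi^1_t=-\sigma_t$.

The quadratic Volterra Heston model has $F_1(y)=y$, $F_2=\Gamma_2=0$ and $\Gamma_1=\sigma=(a_0+a_1(x-a_2)^2)^{1/2}$, with $a_0,a_1>0$. We take $s=\operatorname{sgn}\rho$ and $\chi=2$. Since $\Gamma_1$ never vanishes, we may choose $x^*<\Psi^s_0$.
\end{example}

Table~\ref{tab:results} follows from Theorem~\ref{T2}, Corollary~\ref{iff}(ii) and the next lemma, which is proved in Section~\ref{sec:access}.

\begin{lemma}[Accessibility]\label{access}
In the two upside models and the polynomial PDV model, suppose that $X_0>0$ and $\LL(K_1)<\infty$. Then $\PP(\sup_{t\le T}\Psi^1_t>0)>0$ for every $T>0$.
\end{lemma}

\subsection{Sharpness}

\begin{theorem}\label{T3}
Let $\rho=1$, $\Gamma_1=1$, $F_1(y)=y$, $G_1=G_2=0$, $K_1=K_H$ and $K_2=1$. In both parts, $\sigma$ is continuous and is locally Lipschitz in $x$, locally uniformly in time.
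\begin{enumerate}
\item[(i)] Let $H\in(0,\frac12)$ and $1<\chi<\frac2{1-2H}\le\gamma$. Take $\beta=1$, $\Gamma_2(x)=(x^+)^\gamma$ and $F_2(w)=-\log(1+w^+)$. There is $\sigma$ with $\sigma(t,x)\ge(x^+)^\chi$ for which $S$ is a martingale on $\R_+$.
\item[(ii)] Let $H>\frac12$ and $T>0$. Take $\beta=3$ and $F_2=\Gamma_2=0$. There is $\sigma$ with $x\sigma(t,x)\le0$ for which $\E[S_T]<S_0$.
\end{enumerate}
\end{theorem}

In (i), take $s=1$, $x^*=0$, $\gamma_2=\gamma$ and $f_2=1/\gamma$, so that $\Psi^1_0>x^*$. Every hypothesis of Theorem~\ref{T2} under Assumption~5.1 holds, except \eqref{threshold}. Every hypothesis of \cite[Theorem~2]{GJJ} holds, except the smoothness of $K_1$. In (ii), the drift bound of (M2) holds in both directions. Among the kernels $K_H$, that bound therefore guarantees martingality exactly when $H\le\frac12$.

\section{Girsanov reduction and preliminary results}

We use the classical change of measure \cite{Sin,Jourdain,LM}; see \cite[Lemma~3.1]{GJJ} for this framework. Since we apply it to the given solution, no uniqueness is needed.

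\begin{lemma}\label{girsanov}
Let $\tau_n=\inf\{t:|X_t|\ge n\}$ and $d\Q_n=S_0^{-1}S_{T\wedge\tau_n}\,d\PP$. Then $\Q_n$ is a probability equivalent to $\PP$, and $\E[S_T]=S_0\lim_n\Q_n(\tau_n>T)$. For a $\Q_n$-Brownian motion $B$ and $t\le T\wedge\tau_n$,
\begin{equation}\label{tilted}
sY_{1,t}=sG_1(t)+\bigl(K_1*\ell_s(\cdot,X)\bigr)(t)+s\int_0^tK_1(t-u)\Gamma_1(u,X_u)\,dB_u.
\end{equation}
If $\E[S_T]=S_0$, then \eqref{tilted} also holds on $[0,T]$ under the equivalent probability $S_0^{-1}S_T\,d\PP$.
\end{lemma}

\begin{proof}
The stopped volatility is bounded, so Novikov's and Girsanov's theorems apply. We have $\E[S_T\one_{\{\tau_n>T\}}]=S_0\Q_n(\tau_n>T)$, and $\tau_n\uparrow\infty$ a.s. The last assertion is again Girsanov's theorem.
\end{proof}

\begin{lemma}\label{kolmogorov}
Let $B$ be a Brownian motion and let $a$ be progressive with $|a|\le1$. Then $N_t=\int_0^tK_1(t-u)a_u\,dB_u$ has a continuous version. For $r>2/\delta_0$ and $h\le T$,
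\[
\Bigl\|\sup_{t\le h}|N_t|\Bigr\|_{L^r}\le C_{r,T}\,h^{\delta_0/2}.
\]
\end{lemma}

\begin{proof}
The BDG inequality and Assumption~1.1 give $\|N_t-N_{t'}\|_{L^r}\le C|t-t'|^{\delta_0}$. Kolmogorov's theorem bounds the H\"older seminorm of order $\delta_0/2$ in $L^r$, and $N_0=0$.
\end{proof}

By localization, stochastic convolutions with locally bounded integrands have continuous versions, which we always use. The next lemma is deterministic and is close in spirit to \cite{Myd}.

\begin{lemma}\label{loglog}
Let $K\ge0$ be locally integrable, with $I(u):=\int_0^uK>0$ for $u>0$.
\begin{enumerate}
\item[(i)] For $q>1$ and $\eta>0$, let $w_k$ be the Lebesgue measure of $\{u\in(0,1):I(u)\le e^{-\eta q^k}\}$. Then $I(w_k)=e^{-\eta q^k}$ for large $k$, and $\sum_kw_k<\infty$ if and only if $\LL(K)<\infty$.
\item[(ii)] Suppose that $\LL(K)<\infty$. Let $h,C>0$ and $\lambda\in(0,1)$. There is $a_*$ such that every nondecreasing $A:[0,h]\to[0,\infty)$ with $K*A\le C(1+A)^\lambda$ satisfies $A_{h/2}\le a_*$.
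\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim holds because $I$ is continuous and nondecreasing, with $I(0)=0$. The number of $k\ge0$ with $I(u)\le e^{-\eta q^k}$ differs from $\log^+\log^+(1/I(u))/\log q$ by a bounded amount. Integrate over $u$.

(ii) Choose $q>1$ and $\eta>0$ with $q\lambda<1-\eta$, and set $a_k=\exp(q^k)$. If $k$ is large, $A_t\ge a_k$ and $t+w_k\le h$, then
\[
a_k^{1-\eta}\le I(w_k)A_t\le(K*A)(t+w_k)\le C(1+A_{t+w_k})^\lambda.
\]
For large $k$ this gives $A_{t+w_k}\ge a_k^q=a_{k+1}$. Take $k_0$ large, with $\sum_{k\ge k_0}w_k\le h/2$. Then $A_{h/2}\ge a_{k_0}$ would force $A_h=\infty$.
\end{proof}

The following maximum principle also follows from the chain-rule inequality of \cite{VZ} and \cite[Lemma~4.2]{GJJ}. We give a direct proof.

\begin{lemma}\label{maxprinciple}
Let Assumption~\ref{A3} hold. Let $g$ and $b\ge0$ be bounded measurable functions on $[0,T]$, and let $c\ge0$. If $g\le b$ on $\{K_1*g>c\}$, then $K_1*g\le c+K_1*b$ on $[0,T]$.
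\end{lemma}

\begin{proof}
Fix $\eta>0$, and extend $e=g-b-\eta$ and $U=K_1*e$ by zero to negative times. Then $U$ is continuous, and $e\le-\eta$ on $\{U>c\}$. It suffices to show that $U\le c$ and to let $\eta\downarrow0$.

Suppose that $\max U>c$. Convolve $U$ and $e$ with a smooth probability density supported in $(0,\delta)$, obtaining $\tilde U=K_1*\tilde e$. Let $t$ maximize $\tilde U$ on $[0,T]$. For small $\delta$, uniform continuity gives $U>c$ on $[t-\delta,t]$. Hence $t>0$ and $\tilde e(t)<0$. Differentiating $\mathcal R*\tilde U=1*\tilde e$ gives
\[
\tilde e(t)=a_{\rm res}\tilde U'(t)+\int_0^tl(v)\tilde U'(t-v)\,dv.
\]
The first term is nonnegative. The function $l$ is a mixture of indicators of intervals $(0,r)$, each of which contributes $\tilde U(t)-\tilde U((t-r)^+)\ge0$. So $\tilde e(t)\ge0$, a contradiction.
\end{proof}

\section{Martingality: Proof of Theorem~\ref{T1}}

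We show that $|X|$ needs a non-summable amount of time to cross a sequence of levels. Let $\bar p\ge1$ be an exponent valid for the directions that use (M4), if any. Fix $q>1\vee\bar pf_1$, and set $a_k=\exp(q^k)$ and $t_k=\tau_{a_k}$.

If (M4) is not used, set $h_k=1/k$. Otherwise set $h_k=w_k\wedge(1/k)$, with $w_k$ from Lemma~\ref{loglog}(i) for $K=K_1$ and $\eta=\bar pq$. In that case $I_1(h_k)\le a_{k+1}^{-\bar p}$ for large $k$. Since $w_k$ is nonincreasing, Cauchy's condensation test gives $\sum_kh_k=\infty$ in both cases.

Take $k_0$ large, with $a_{k_0}>|X_0|$. Take $k_1$ with $\sum_{k_0\le k<k_1}h_k>T$, and work under $\Q_n$ with $n=a_{k_1}$. For $k_0\le k<k_1$, write
\[
a=a_{k+1},\qquad\vartheta_k=t_{k+1}\wedge(t_k+h_k)\wedge T.
\]
Constants do not depend on $k,k_0,k_1$. The symbol $o(\cdot)$ denotes deterministic bounds as $k\to\infty$, uniform in $k_0$ and $k_1$.

\medskip\noindent\textbf{Step 1: The noise and the second factor.}
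Let $N$ be the stochastic convolution in \eqref{tilted}. Split its integrand at $t_k\wedge T$, and stop it at $\vartheta_k$. By Assumption~\ref{A2}, the two pieces are bounded by $Ca_k^{1/f_1}$ and $Ca^{1/f_1}$. Apply Lemma~\ref{kolmogorov} to both, shifting time by $t_k\wedge T$ for the second. With $r=8/\delta_0$, we get
\[
\Bigl\|\sup_{t\le\vartheta_k}|N_t|\Bigr\|_{L^r(\Q_n)}\le C\bigl(a_k^{1/f_1}+h_k^{\delta_0/2}a^{1/f_1}\bigr)\le Ck^{-\delta_0/2}a^{1/f_1}.
\]
Thus the event $\mathcal G_k=\{\sup_{t\le\vartheta_k}|N_t|\le k^{-\delta_0/4}a^{1/f_1}\}$ satisfies $\Q_n(\mathcal G_k^c)\le Ck^{-2}$. The same splitting gives, for any exponent $m\ge0$,
\begin{equation}\label{split}
K_i*(1+|X|^m)\le C\bigl(a_k^m+I_i(h_k)a^m\bigr)\qquad\text{on }[0,\vartheta_k].
\end{equation}
Since $\gamma_2f_2\le1$, it follows that $|F_2(Y_2)|\le o(a)$ on $[0,\vartheta_k]$.

\medskip\noindent\textbf{Step 2: The first factor.}
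Fix $s$ and $\eta>0$, and write $f=f_{1,s}$ and $D=K_1*\ell_s(\cdot,X)$. We claim that, on $\mathcal G_k$,
\begin{equation}\label{onesided}
sY_1\le\eta a^{1/f}+o(a^{1/f})\qquad\text{on }[0,\vartheta_k].
\end{equation}
The almost sure conditions (M1) and (M3) hold under $\Q_n$, by equivalence. Under (M1), we have $\underline F_s(sY_1)\le o(a)$, which gives \eqref{onesided}.

In the other cases we use $|sY_1-D|\le o(a^{1/f})$, which holds on $\mathcal G_k$. Under (M3), \eqref{split} gives $D\le o(a^{1/f})$. Under (M4), it gives $D\le C(a^{\bar p/q}+1)\le o(a^{1/f})$.

Under (M2), suppose that $D_u>\eta a^{1/f}$ and that $k$ is large. Then $sY_{1,u}\ge\frac\eta2a^{1/f}$, so $\varepsilon_sX_u\ge c\eta^fa-o(a)\ge R$. Hence $\ell_s(u,X_u)\le C(1+|X_u|^{1/f})$. Lemma~\ref{maxprinciple} and \eqref{split} give $D\le\eta a^{1/f}+o(a^{1/f})$. This proves the claim.

\medskip\noindent\textbf{Step 3: Conclusion.}
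Using \eqref{onesided} in both directions, on $\mathcal G_k$ we have
\[
\sup_{t\le\vartheta_k}|X_t|\le C(\eta^{f_{1,1}}+\eta^{f_{1,-1}})a+o(a)<a,
\]
provided $\eta$ is small and $k_0$ is large. Therefore $t_{k+1}>(t_k+h_k)\wedge T$ on $\mathcal G_k$. On the intersection of these events, $\tau_n=t_{k_1}>T$. So $\Q_n(\tau_n\le T)\le C/k_0$. Let $k_1\to\infty$ and then $k_0\to\infty$. Lemma~\ref{girsanov} gives $\E[S_T]=S_0$, and the supermartingale $S$ is a martingale on $[0,T]$.\qed

\section{Strict local martingality: Proof of Theorem~\ref{T2}}

\subsection{Outline of the proof and preliminary lemma}

If \eqref{loss} fails, the solution is continuous under the share measure, and so under every equivalent measure. We add a large drift by a second change of measure, in the spirit of the Cameron--Martin argument of \cite{Gassiat}. Lemma~\ref{loglog}(ii) then bounds the accumulated drift independently of the drift we added, which leads to a contradiction.

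With a rough kernel, $Y_1$ can fall far below its running maximum. Under Assumption~5.1 we therefore compare the noise with the current value of the drift convolution, using the following lemma.

\begin{lemma}[Relative noise bound]\label{relative}
Suppose that $K_1\le CK_H$ on $(0,h_0]$, where $H>0$ and $h_0\le1$. There are $C',\delta'>0$ with the following property. Let $h\le h_0$, let $B$ be a Brownian motion, and let $a$ be progressive with $|a|\le1$. Let $b\ge0$ be continuous and adapted, and set $M=1+K_H*b$. Then there is a random variable $\xi$ with $\E[\xi]\le C'h^{\delta'}$ such that, almost surely,
\[
\forall t\le h,\qquad\Bigl|\int_0^tK_1(t-v)a_vM_v\,dB_v\Bigr|\le\xi M_t.
\]
\end{lemma}

\begin{proof}
For $u,t\in[0,h_0]$, set
\[
\Phi_{u,t}(v)=\frac{K_1(t-v)K_H(v-u)}{K_H(t-u)}\quad\text{if }u<t,\qquad\Phi_{u,t}=0\quad\text{otherwise}.
\]
We first show that $(u,t)\mapsto\Phi_{u,t}$ is H\"older continuous in $L^2$. Put $\alpha=H+\frac12$. A Beta integral gives $\|\Phi_{u,t}\|_{L^r}^r\le C(t-u)^{(\alpha-1)r+1}$ for $u<t$, whenever this exponent is positive. So $\|\Phi_{u,t}\|_{L^1}\le C(t-u)^\alpha$, and the family is bounded in $L^r$ for some $r>2$. By interpolation, it suffices to prove H\"older continuity in $L^1$.

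Let $\delta\in(0,1]$ be a common H\"older exponent for translations of $K_1$ and $K_H$ in $L^2_{\rm loc}$. Take two points with $d=|u-u'|+|t-t'|\le1$ and $w:=t-u\ge w':=t'-u'$. If $w\le2d^{\delta/(2\alpha)}$, both functions have $L^1$ norm at most $Cd^{\delta/2}$.

Otherwise $w'\ge w-d\ge w/2$. By Cauchy--Schwarz, the two numerators are bounded in $L^1$ and differ by at most $Cd^\delta$ in $L^1$. The factors $w^{1-\alpha}$ and $(w')^{1-\alpha}$ are at most $Cw^{-\alpha}$, and they differ by at most $Cdw^{-\alpha}$. The $L^1$ distance is thus at most $Cd^\delta w^{-\alpha}\le Cd^{\delta/2}$, as required.

By the BDG inequality and Kolmogorov's theorem, $V(u,t)=\int\Phi_{u,t}(v)a_v\,dB_v$ has a H\"older continuous version. The mean of its H\"older seminorm is bounded independently of $a$ and $B$. Since $V(t,t)=0$, Lemma~\ref{kolmogorov} shows that
\[
\xi:=\sup_{t\le h}\Bigl|\int_0^tK_1(t-v)a_v\,dB_v\Bigr|+\sup_{u\le t\le h}|V(u,t)|
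\]
satisfies $\E[\xi]\le C'h^{\delta'}$.

For fixed $t$, we have $\int_0^tb_uK_H(t-u)\|\Phi_{u,t}\|_{L^2}\,du<\infty$ a.s., so the stochastic Fubini theorem \cite[Theorem~2.2]{Veraar} applies. As $b_u$ is $\F_u$-measurable and $\Phi_{u,t}$ vanishes before $u$, it gives
\[
\int_0^tK_1(t-v)a_vM_v\,dB_v=\int_0^tK_1(t-v)a_v\,dB_v+\int_0^tK_H(t-u)b_uV(u,t)\,du.
\]
The right side is bounded in absolute value by $\xi M_t$. Continuity extends this inequality from rational $t$ to all $t\le h$.
\end{proof}

\subsection{Reduction to a short interval}

The last assertion of Theorem~\ref{T2} follows from \eqref{loss} at a deterministic time $t_0<T$ with $\PP(\Psi^s_{t_0}>x^*)>0$. Such a time exists by continuity.

Suppose that \eqref{loss} fails. Since $S$ is a supermartingale, equality holds on some $E\in\F_\theta$ with $\PP(E)>0$ and $E\subset\{\Psi^s_\theta>x^*\}$. The curves
\begin{align*}
g_1(t)&=sG_1(\theta+t)+s\int_0^\theta K_1(\theta+t-u)\Gamma_1(u,X_u)\,dW_u,\\
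g_2(t)&=G_2(\theta+t)+\int_0^\theta K_2(\theta+t-u)\Gamma_2(u,X_u)\,du
\end{align*}
are continuous and $\F_\theta$-measurable. By tightness we may shrink $E$ so that, on $E$, they lie in a fixed compact subset of $C([0,1])$. We may also assume that $\Psi^s_\theta\ge x_2>x_1>x^*$ on $E$, for constants $x_1,x_2$.

Let $\Q$ have density $S_{\theta+T}/S_\theta$ with respect to $\PP(\cdot\mid E)$. We move the time origin to $\theta$. We write $X,Y,Z,\Gamma,\Lambda,\ell$ for the values of $\varepsilon_sX,sY_1,Y_2,s\Gamma_1,\Gamma_2,\ell_s$ along the solution. We absorb $\varepsilon_s$ into $\beta$ and $F_2$, and set $F(y)=\varepsilon_sF_1(sy)$, $f=f_{1,s}$ and $p=f\chi>1$. For a $\Q$-Brownian motion $B$ and $t\le T\wedge1$,
\[
Y_t=g_1(t)+(K_1*\ell)(t)+\int_0^tK_1(t-u)\Gamma_u\,dB_u,\qquad Z=g_2+K_2*\Lambda,
\]
and $X=\beta+F(Y)+F_2(Z)$.

We use two consequences of compactness. First, $F\ge\underline F_s$, the function $\underline F_s$ is nondecreasing, and $(Y_0,Z_0)$ is bounded. So there is a constant $r_0\in(0,T\wedge1]$ such that
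\begin{equation}\label{safe}
t\le r_0,\quad Y_t\ge Y_0-r_0,\quad|Z_t-Z_0|\le r_0\quad\Longrightarrow\quad X_t>x_1.
\end{equation}
Second, for every $R$ there is a constant $c(R)>0$ such that
\begin{equation}\label{nondeg}
x_1\le X_t\le R\quad\Longrightarrow\quad|\Gamma_t|\ge c(R).
\end{equation}
Below, constants never depend on the size $L\ge1$ of the added drift.

\subsection{Proof under Assumption~5.1}

Choose $h_0\le r_0$ such that $c_1K_H\le K_1\le CK_H$ on $(0,h_0]$. If $H<\frac12$, we also require $K_2\le\bar K$ there, with $\bar K$ nonincreasing and integrable. Set
\[
b=\ell\vee L,\qquad v=\frac{b-\ell}{\Gamma}\,\one_{\{X\ge x_1\}},\qquad M=1+K_H*b.
\]
By Assumption~\ref{A4}, $v$ vanishes when $X$ is large, so $v$ is bounded by \eqref{nondeg}. Hence $B^L=B-\int_0^\cdot v_u\,du$ is a Brownian motion under a probability $\Q^L$ equivalent to $\Q$. Let $N_t=\int_0^tK_1(t-u)\Gamma_u\,dB^L_u$. As long as $X\ge x_1$, we have $Y=g_1+K_1*b+N$.

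We choose a small $\delta\in(0,c_1/2]$, and then a small $h\le h_0$. The inequalities
\begin{equation}\label{three}
X_t>x_1,\qquad|Z_t-g_2(t)|<\delta M_t^{f/f_2},\qquad|N_t|<\delta M_t
\end{equation}
hold at $t=0$. Let $\varrho$ be the minimum of $h$ and the first time at which one of them fails.

\medskip\noindent\textbf{Step 1: The state.}
Take $h$ so small that $g_1$ and $g_2$ oscillate by at most $\delta$ on $[0,h]$. On $[0,\varrho]$ we then have
\[
Y_0-2\delta+\tfrac{c_1}2(M-1)\le Y\le CM,\qquad|Z-Z_0|\le2\delta M^{f/f_2}.
\]
In particular, $|F_2(Z)|\le C(1+\delta^{f_2}M^f)$. So there are $M_0,c>0$ such that, for all small $\delta$, the condition $M\ge M_0$ implies $X\ge cM^f$. Enlarging $M_0$, it also implies $X>x_1$ and $\ell\ge c'M^p$.

We now fix $\delta$ with $2\delta M_0^{f/f_2}\le r_0$. When $M\le M_0$, \eqref{safe} gives $X>x_1$, and $b\ge1\ge(M/M_0)^p$. Thus, on $[0,\varrho]$,
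\begin{equation}\label{state}
X>x_1,\qquad|X|\le CM^f,\qquad b\ge cM^p,
\end{equation}
with constants independent of $h$. Put $\gamma=\gamma_2f\le f/f_2$. Assumption~\ref{A2} gives $|\Gamma|\le CM$ and $|\Lambda|\le CM^\gamma$ on $[0,\varrho]$.

\medskip\noindent\textbf{Step 2: The second factor.}
We claim that
\begin{equation}\label{reverse}
K_2*M^\gamma\le\omega(h)M^\gamma\qquad\text{on }[0,h],
\end{equation}
where $\omega$ is deterministic, independent of $L$, and tends to zero with $h$. If $H\ge\frac12$, then $M$ is nondecreasing and $\omega=I_2$ works.

Let $H<\frac12$ and $\kappa=\frac12-H$. Condition \eqref{threshold} says that $\kappa\gamma<1$. We may assume $\gamma\ge1$, since the case $\gamma<1$ follows from the case $\gamma=1$ by H\"older's inequality. With $\bar I=\int_0^h\bar K$ and $u<t\le h$,
\[
\int_u^t\bar K(t-r)(r-u)^{-\kappa\gamma}\,dr\le C\bar I\,(t-u)^{-\kappa\gamma}.
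\]
Indeed, on the right half of $[u,t]$ we have $(r-u)^{-\kappa\gamma}\le2(t-u)^{-\kappa\gamma}$. On the left half we have $\bar K(t-r)\le2\bar I/(t-u)$, and the remaining factor is integrable. Minkowski's integral inequality now gives
\[
\bigl((\bar K*M^\gamma)(t)\bigr)^{1/\gamma}\le\bar I^{1/\gamma}+(C\bar I)^{1/\gamma}\int_0^t(t-u)^{-\kappa}b_u\,du\le C\bar I^{1/\gamma}M_t.
\]
This proves \eqref{reverse}. For small $h$, the second inequality in \eqref{three} is therefore strict on all of $[0,\varrho]$.

\medskip\noindent\textbf{Step 3: The noise.}
The process $a=\Gamma\one_{[0,\varrho]}/M$ is bounded independently of $h$ and $L$. Lemma~\ref{relative}, applied under $\Q^L$, gives $|N|\le\xi M$ on $[0,\varrho]$, where $\xi$ has mean at most $Ch^{\delta'}$. We fix $h$ so small that $\Q^L(\xi<\delta)\ge\frac12$ for every $L$. On this event all three inequalities in \eqref{three} hold at $\varrho$, so $\varrho=h$.

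\medskip\noindent\textbf{Step 4: Contradiction.}
Let $A_t=\int_0^tb_u\,du$. On $\{\varrho=h\}$, \eqref{state} gives, for $t\le h$,
\[
(K_H*A)(t)=\int_0^t(M_u-1)\,du\le\Bigl(\int_0^tM_u^p\,du\Bigr)^{1/p}\le CA_t^{1/p}.
\]
By Lemma~\ref{loglog}(ii), $A_{h/2}\le a_*$ with $a_*$ independent of $L$. But $A_{h/2}\ge Lh/2$, which is a contradiction for large $L$.\qed

\subsection{Proof under Assumption~5.2}

By \eqref{driven}, there is a constant $C_0$ such that
\[
\Gamma^2\le C_0(1+\ell),\qquad|\Lambda|\vee|\Lambda|^\nu\le C_0(1+\Gamma^2).
\]
In particular, $\ell\ge-1$. Fix $h\le r_0$ such that $I_1(h)$, $C_0I_2(h)$ and the oscillations of $g_1,g_2$ on $[0,h]$ are all at most $r_0/3$. For $a>0$, set
\[
\varsigma=h\wedge\inf\Bigl\{t:L\int_0^t\Gamma_u^2\,du\ge a\Bigr\},\qquad v=L\Gamma\one_{[0,\varsigma]}.
\]
Since $\int v^2\le La$, the process $B^L=B-\int_0^\cdot v_u\,du$ is a Brownian motion under a probability $\Q^L$ equivalent to $\Q$. Define
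\[
b=1+\ell+\Gamma v\ge0,\qquad A_t=\int_0^tb_u\,du,\qquad m_t=\int_0^t\Gamma_u\,dB^L_u,
\]
and $N_t=\int_0^tK_1(t-u)\,dm_u$. Then $Y=g_1-I_1+K_1*b+N$ and $\langle m\rangle\le C_0A$.

\medskip\noindent\textbf{Step 1: A bound on the accumulated drift.}
The process $\exp(-m/C_0-\langle m\rangle/(2C_0^2))$ is a supermartingale. By the maximal inequality, the event
\[
\mathcal G=\{m_t+A_t/2\ge-C_0\text{ for all }t\le h\}
\]
has $\Q^L$-probability at least $1-e^{-1}>\frac12$. Stochastic Fubini gives $\int_0^tN_u\,du=(K_1*m)(t)$. So, on $\mathcal G$,
\[
\int_0^tY_u\,du\ge\tfrac12(K_1*A)(t)-C,\qquad t\le h.
\]
For an upper bound, Assumption~1.2 gives $Y\le C(1+(X^+)^{1/f}+|Z|^{f_2/f})$. Assumption~\ref{A4} and Young's convolution inequality give
\begin{equation}\label{integrated}
\int_0^t\bigl((X_u^+)^\chi+|Z_u|^\nu\bigr)\,du\le C(1+A_t).
\end{equation}
By H\"older's inequality,
\[
\int_0^tY_u\,du\le C(1+A_t)^\lambda,\qquad\lambda=\frac1p\vee\frac{f_2}{\nu f}<1.
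\]
None of these constants depends on $a$ or $L$. By Lemma~\ref{loglog}(ii), $A_{h/2}\le a_*$ on $\mathcal G$, with $a_*$ independent of $a$ and $L$. Choose $a=a_*+1$. Since $b\ge L\Gamma^2$ on $[0,\varsigma]$, on $\mathcal G$ we have $\varsigma>h/2$ and
\begin{equation}\label{collapse}
\int_0^{h/2}\Gamma_u^2\,du\le\frac aL.
\end{equation}

\medskip\noindent\textbf{Step 2: Contradiction with \eqref{collapse}.}
On $\mathcal G$ we remove three subsets of $[0,h/2]$, each of measure at most $h/16$.
\begin{itemize}
\item The set $\{X>R\}$. By \eqref{integrated}, it is small enough for a large $R$ independent of $L$.
\item The set $\{C_0K_2*\Gamma^2>r_0/3\}$. By \eqref{collapse}, its measure is at most $C/L$.
\item The set $\{|N|>r_0/3\}$. On $[0,\varsigma]$, $N$ equals the convolution $\tilde N$ whose integrand is stopped at $\varsigma$. It\^o's isometry gives $\E^{\Q^L}\int_0^h\tilde N_u^2\,du\le Ca/L$. So this set is small enough outside an event of probability at most $C/L$.
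\end{itemize}
For large $L$, all three bounds hold on an event of positive probability contained in $\mathcal G$. At the remaining times, which have measure at least $h/4$, we have $Y_t\ge Y_0-r_0$ and $|Z_t-Z_0|\le r_0$. By \eqref{safe} and \eqref{nondeg}, $|\Gamma_t|\ge c(R)$ at these times. Then \eqref{collapse} gives $c(R)^2h/4\le a/L$, which is false for large $L$.\qed

\subsection{Proof of Lemma~\ref{access}}\label{sec:access}

In the three models, $\varepsilon_1=\varepsilon_{-1}=1$ and $\Gamma_2=\sigma^2$. There is $z_0$ such that $F_1$ is nonincreasing on $(-\infty,z_0]$ and nondecreasing on $[z_0,\infty)$.

Suppose that $\Psi^1\le0$ on $[0,T]$ a.s. Since $X_0>0$, we must have $Y_{1,0}<z_0$, and therefore $\Psi^{-1}_0=X_0>0$. Moreover, $\beta+F_1(z_0)+F_2(Y_2)\le0$ on $[0,T]$. This bounds $Y_2$ from above by a constant, so
\[
I_2(T/2)\int_0^{T/2}\sigma_u^2\,du\le\int_0^T(Y_{2,u}-G_2(u))\,du\le C.
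\]
By Novikov's criterion, the stochastic exponential of $-\int\sigma_u\,dW_u$ is a martingale on $[0,T/2]$. This exponential is the normalized price in the model with the same factors and $\rho=-1$. That model satisfies Assumptions~\ref{A4} and~5.2 with $s=-1$ and $x^*=0$. Since $\Psi^{-1}_0>0$, this contradicts Theorem~\ref{T2}.\qed

\section{Counterexamples: Proof of Theorem~\ref{T3}}

In both examples $Y_1$ is Gaussian under $\PP$. In (i), $Y_2$ solves a locally Lipschitz differential equation, with $0\le Y_2'\le((1+Y_1)^+)^\gamma$. So \eqref{PDV} has a unique global solution. We write $K=K_H$ and $I=I_1$.

\subsection{Proof of (i)}

The idea is to insert very short pulses into the drift at high levels. A pulse of mass $\mu$ raises $Y_1$ by about $\mu u^{-\kappa}$ at lag $u$, where $\kappa=\frac12-H$. Since $\kappa\chi<1\le\kappa\gamma$, this adds little to the superlinear drift but makes $Y_2$ arbitrarily large.

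\medskip\noindent\textbf{Step 1: Construction.}
Let $w\ge0$ have mass $m$ on $[0,k]$, and let $P=K*w$. Jensen's inequality gives $P^\chi\le m^{\chi-1}K^\chi*w$ on $[0,k]$. A Beta integral gives $K*K^\chi\le Ck^{1-\kappa\chi}K$ on $(0,k]$. Hence
\begin{equation}\label{jensen}
K*P^\chi\le Ck^{1-\kappa\chi}m^{\chi-1}P\qquad\text{on }[0,k].
\end{equation}

Start from $x_1=2$. Given $x_k$ and $w_1,\dots,w_{k-1}$, set
\[
C_k=2^\chi(x_k+4)^\chi+\sum_{j<k}\sup w_j.
\]
Choose $\Delta_k\in(0,1/k]$ with $2C_kI(2\Delta_k)\le1$. Then choose a continuous $\Delta_k$-periodic function $w_k\ge0$ such that $P_k=K*w_k$ satisfies
\begin{equation}\label{pulse}
4^\chi K*P_k^\chi\le P_k\ \text{ on }[0,k],\qquad
\log\Bigl(1+\int_0^{\Delta_k}P_k^\gamma\Bigr)>k+C_kI(k).
\end{equation}
To do so, first fix the mass $\mu>0$ per period so small that \eqref{jensen} gives the first condition. Then concentrate the mass of $[0,\Delta_k]$ in $[0,\eta]$, so that $P_k(t)\ge\mu t^{-\kappa}$ on $[\eta,\Delta_k]$. Since $\kappa\gamma\ge1$, the second condition holds for small $\eta$.

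Set $x_{k+1}=x_k+5+2\max_{[0,k]}P_k$. Let $\zeta_k:\R\to[0,1]$ be Lipschitz, equal to one on $[x_k+1,x_{k+1}-1]$ and zero outside $(x_k,x_{k+1})$. We define
\[
\sigma(t,x)=(x^+)^\chi+\sum_{k\ge1}w_k(t)\zeta_k(x).
\]

\medskip\noindent\textbf{Step 2: A pathwise bound.}
Fix $T>0$. Under $\Q_n$ and up to $T\wedge\tau_n$,
\[
X=z+K*\sigma(\cdot,X)-J,\qquad J_t=\log\Bigl(1+\int_0^t(X_u^+)^\gamma\,du\Bigr),
\]
where $z_t=1+\int_0^tK(t-u)\,dB_u$. Call $k\ge T$ \emph{admissible} if, on $[0,T]$, we have $|z|\le k$ and $z$ oscillates by at most one on intervals of length $2\Delta_k$. We claim that, for admissible $k$,
\begin{equation}\label{barrier}
X<x_k+4+2P_k\qquad\text{on }[0,T\wedge\tau_n].
\end{equation}

Suppose that equality first occurs at $t_1$. On $[0,t_1]$ we have $X\le x_{k+1}-1$, so $\zeta_j(X)=0$ for $j>k$. It follows that
\[
0\le\sigma(\cdot,X)-w_k\zeta_k(X)\le C_k+4^\chi P_k^\chi.
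\]
We can therefore write $\sigma(\cdot,X)=r+e$, with
\[
0\le r\le C_k,\qquad w_k\zeta_k(X)\le e\le w_k+4^\chi P_k^\chi.
\]
By \eqref{pulse}, $0\le K*e\le2P_k$. Set $U=z+K*r$, so that $X=U-J+K*e$. We have $U\le k+C_kI(k)$. Since $K$ is decreasing, the increments of $K*r$ over a time $d$ are at most $2C_kI(d)$ in absolute value. So $U$ oscillates by at most two on intervals of length $2\Delta_k$.

At $t_1$ we have $U-J\ge x_k+4$. As $J$ is nondecreasing,
\[
X\ge x_k+2+K*e\qquad\text{on }[(t_1-2\Delta_k)^+,t_1].
\]
Since $X_0=1$, we have $t_1>2\Delta_k$, and this interval contains a full period $[i\Delta_k,(i+1)\Delta_k]$. On that period $\zeta_k(X)=1$, so $e\ge w_k$ and $X_t\ge P_k(t-i\Delta_k)$. The second condition in \eqref{pulse} then gives $J_{t_1}>k+C_kI(k)\ge U_{t_1}$. This contradicts $U_{t_1}-J_{t_1}>0$, and proves \eqref{barrier}.

\medskip\noindent\textbf{Step 3: Conclusion.}
If $k$ is admissible, then up to $T\wedge\tau_n$ we have
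\[
-k-\log(1+kx_{k+1}^\gamma)\le X\le x_{k+1}.
\]
The law of $z$ under $\Q_n$ does not depend on $n$. Since $z$ is continuous and $\Delta_k\to0$, the probability that $k$ is admissible tends to one as $k\to\infty$. Hence $\Q_n(\tau_n\le T)\to0$, and Lemma~\ref{girsanov} shows that $S$ is a martingale.\qed

\subsection{Proof of (ii)}

Here $K$ is increasing and continuous, with $K(0)=0$. A restoring pulse can thus be completed before $X$ has moved, and then cause an arbitrarily large overshoot.

Let $t_k=T(1-2^{-k})$ and $d_k=(t_{k+1}-t_k)/2$ for $k\ge0$. We construct continuous functions $w_k\ge0$, supported in $[t_k,t_k+d_k]$, and set
\[
y_k=3+\sum_{j<k}(-1)^{j+1}K*w_j.
\]
Suppose that $(-1)^ky_k(t_k)\ge k+3$, which is true for $k=0$. Choose the mass $\mu_k$ of $w_k$ so that $\mu_kK(d_k)\ge k+4+|y_k(t_{k+1})|$. This gives the induction hypothesis at rank $k+1$. Next choose the support $[t_k,t_k+\eta_k]$, with $\eta_k\le d_k$, so short that $\mu_kK(\eta_k)$ and the oscillation of $y_k$ on it add up to at most one.

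The function $y=\lim_ky_k$ is well defined on $[0,T)$. It satisfies $(-1)^ky\ge k+2$ on the support of $w_k$. With $\zeta(x)=x^+\wedge1$, set
\[
\sigma(t,x)=\sum_{k\ge0}(-1)^{k+1}w_k(t)\,\zeta\bigl((-1)^kx-k\bigr).
\]
The sum is finite on bounded sets of $x$, so $\sigma$ has the stated regularity. Also $x\sigma(t,x)\le0$.

Suppose that $\E[S_T]=S_0$. By Lemma~\ref{girsanov}, under an equivalent probability,
\[
X=3+K*\sigma(\cdot,X)+N\quad\text{on }[0,T],\qquad N_t=\int_0^tK(t-u)\,dB_u.
\]
The process $N$ is continuous, centered and Gaussian, so $\{\sup_{t\le T}|N_t|\le1\}$ has positive probability. On this event $y+N$ solves the same equation on $[0,T)$. Solutions of a Volterra equation with a locally Lipschitz nonlinearity are unique, so $X=y+N$ there. Then $|X_{t_k}|\to\infty$, which contradicts the continuity of $X$ at $T$.\qed

\section{Conclusion}

In the settings of Corollary~\ref{iff}, martingality is decided by whether $\Psi^s$ can exceed the level $x^*$ in an explosive direction. The kernel and the coupling enter through two sharp conditions: $\LL(K_1)<\infty$ for return-driven models, and \eqref{threshold} for general coefficients and rough kernels.

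Some cases are not settled here. We do not treat drifts that grow faster than linearly but slower than every superlinear power, nor kernels that are not of power order when \eqref{driven} fails. The counterexample to \eqref{threshold} requires $\chi<2/(1-2H)$. This includes quadratic drifts for every $H$, but the best threshold for a prescribed larger $\chi$ remains open.

\end{document}
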